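\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cb}{C^*_\bullet}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Reflection of isomorphisms]{Reflection of isomorphisms by the $C^*$-algebras\\ of locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $G$ and $H$ are second countable locally compact Hausdorff groupoids with Haar systems. An actor from $G$ to $H$ induces a homomorphism of $C^*(G)$ into $M(C^*(H))$. Meyer, Raum and Taylor proved that, for \'etale groupoids, this homomorphism is an isomorphism onto $C^*(H)$ only if the actor comes from an isomorphism of groupoids. We show that this is false for locally compact groupoids, and even for amenable Lie groupoids. We then prove that it is true, for both the full and the reduced $C^*$-algebras, whenever the isotropy groups of $G$ have small invariant neighbourhoods at a dense set of units. From this we deduce a converse to the equivalence theorem of Muhly, Renault and Williams.
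\end{abstract}

\subjclass[2020]{46L55, 22A22, 22D25}

\maketitle

\section{Introduction}

When a continuous map of compact spaces induces an isomorphism of function algebras, it is a homeomorphism, and when a homomorphism of discrete groups induces an isomorphism of group $C^*$-algebras, it is bijective. Groupoids include both spaces and groups, and it is well known that different groupoids can have isomorphic $C^*$-algebras: the Fourier transform identifies $C^*(\mathbb Z)$ with $C(\mathbb T)$. That isomorphism, however, is not induced by any morphism of groupoids. So one can still ask whether the passage from groupoids to $C^*$-algebras \emph{reflects isomorphisms}, in the sense that a morphism which becomes invertible was invertible to begin with.

Since function algebras are contravariant and group algebras are covariant, the morphisms cannot be the usual homomorphisms. A suitable notion was found by Buneci and Stachura \cite{BS} for locally compact groupoids with Haar systems. Their morphisms from $G$ to $H$, now called \emph{actors}, are left actions of $G$ on $H$ which commute with right multiplication, and each induces a nondegenerate homomorphism of $C^*(G)$ into $M(C^*(H))$. Actors are special cases of Holkar's topological correspondences \cite{Hol}, which also include the equivalences of Muhly, Renault and Williams \cite{MRW}.

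The known answers to our question concern \'etale groupoids. De Castro and Meyer gave a positive answer for effective groupoids \cite[Theorem~3.6]{dCM}, using Renault's theory of Cartan subalgebras. Very recently, Meyer, Raum and Taylor gave a positive answer for the full $C^*$-algebras of all \'etale groupoids with locally compact Hausdorff unit space \cite[Theorem~A]{MRT}. Their proof localises the full norm to the isotropy groups by cutting down with functions on the unit space, and this depends on the groupoids being \'etale. As far as we know, the question has remained open in the setting of \cite{BS}, and also for reduced $C^*$-algebras.

Here we show that for locally compact groupoids the answer is no. The affine group of a local field acts on a groupoid whose unit space is the projective line, and this actor induces an isomorphism of both full and reduced $C^*$-algebras (Theorem~\ref{thm-affine}). We then show that the failure is caused by the isotropy of $G$. If the isotropy groups of $G$ at a dense set of units have small invariant neighbourhoods (for example, if they are discrete, compact or abelian), then the answer is yes for every $H$, and for both completions (Theorem~\ref{thm-main}). For second countable Hausdorff groupoids, this extends the theorem of \cite{MRT} beyond the \'etale case, and shows that it also holds for reduced algebras. We do not treat non-Hausdorff groupoids, which are allowed in \cite{MRT}.

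We set up our conventions in \S\ref{sec-actors}. In \S\ref{sec-affine} we construct the affine actor and state our two main theorems, and we prove them in \S\ref{sec-proofs}. Most of the work goes into Theorem~\ref{thm-main}. An isomorphism of $C^*$-algebras makes $C_0(H^{(0)})$ act in every regular representation of $G$, and we have to show that it acts by multiplication operators. For a discrete group $G$, Meyer, Raum and Taylor use the canonical trace to produce an invariant measure on $H^{(0)}$, and then study its Koopman representation \cite[\S4]{MRT}. We use the same idea at the isotropy groups. But the Koopman representation need not factor through the reduced algebra, so we first confine the problem to the amenable radical, using an argument of Amrutam, Hartman and Oppelmayer \cite{AHO}. In place of the localisation of norms, we use Borel coordinates on a single orbit.

In \S\ref{sec-equiv} we give an application to Morita equivalence. Under the same hypothesis on $G$, a correspondence whose Hilbert module is an imprimitivity bimodule must be an equivalence of groupoids.

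\section{Actors}\label{sec-actors}

All our groupoids are second countable, locally compact and Hausdorff, and come with Haar systems. We write $U$ and $Y$ for the unit spaces of $G$ and $H$. It is convenient to use right Haar systems, so that we have measures $\lambda_u$ with support $G_u=s^{-1}(u)$, measures $\mu_y$ with support $H_y$, and
\[
a*a'(g)=\int a(gk^{-1})a'(k)\,d\lambda_{s(g)}(k),\qquad a^*(g)=\overline{a(g^{-1})}.
\]
The regular representations by convolution on $L^2(G_u)$ and $L^2(H_y)$ are denoted $\Lambda_u$ and $\Lambda^H_y$. The symbol $\Cb$ stands for either $C^*$ or $C^*_r$, with the same choice for $G$ and $H$. We view $C_b(Y)$ as a subalgebra of $M(\Cb(H))$ via $(fb)(h)=f(r(h))b(h)$, and extend nondegenerate representations to multipliers without comment. Our general reference is \cite{W}.

The regular representations are the fibres of a nondegenerate representation on a Hilbert $C_0(U)$-module which contains $C_c(G)$. Thus
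\begin{equation}\label{cts}
u\mapsto\big(\Lambda_u(x)\,\xi|_{G_u}\bigm|\eta|_{G_u}\big)\quad\text{is continuous}
\end{equation}
for all $x\in M(\Cb(G))$ and $\xi,\eta\in C_c(G)$.

Suppose that $\rho:Y\to U$ is continuous, and that $G$ acts continuously on the left of $H$, with $g\cdot h$ defined when $s(g)=\rho(r(h))$, in such a way that $g\cdot(hh')=(g\cdot h)h'$. Then $gy:=r(g\cdot y)$ defines an action of $G$ on $Y$. Notice that $g\cdot y$ is an arrow and $gy$ is a unit. We write $G\ltimes Y=\{(g,y):s(g)=\rho(y)\}$. The action on $H$ is an \emph{actor} if there is a continuous function $\delta:G\ltimes Y\to(0,\infty)$ such that $\delta(g'g,y)=\delta(g',gy)\delta(g,y)$ and
\begin{multline}\label{qi}
\iint F(g,h)\,d\lambda_{\rho(r(h))}(g)\,d\mu_y(h)\\
=\iint F(g^{-1},g\cdot h)\,\delta(g,r(h))\,d\lambda_{\rho(r(h))}(g)\,d\mu_y(h)
\end{multline}
for all $y\in Y$ and all Borel functions $F\geq0$. For \'etale groupoids with counting measures, \eqref{qi} always holds with $\delta=1$, and we recover the actors of \cite{MRT}.

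For $a\in C_c(G)$ and $b\in C_c(H)$, we define $a\cdot b\in C_c(H)$ by
\begin{equation}\label{act}
(a\cdot b)(h)=\int a(g^{-1})\,b(g\cdot h)\,\delta(g,r(h))^{1/2}\,d\lambda_{\rho(r(h))}(g).
\end{equation}
This is the formula which gives the homomorphism of $C^*(G)$ into $M(C^*(H))$ in \cite{BS,Hol}. We say that the actor \emph{induces an isomorphism} of $\Cb(G)$ onto $\Cb(H)$ if there is an isomorphism $\phi:\Cb(G)\to\Cb(H)$ such that $\phi(a)b=a\cdot b$. In that case $\phi(\psi)=\psi\circ\rho$ for $\psi\in C_b(U)$. By \eqref{qi} and the Cauchy--Schwarz inequality, \eqref{act} defines a bounded operator on $L^2(H_y)$, and this operator is $\Lambda^H_y(\phi(a))$.

We say that the actor \emph{comes from an isomorphism} if there is an isomorphism of topological groupoids $c:G\to H$ such that $g\cdot h=c(g)h$.

\section{The affine actor}\label{sec-affine}

Let $\F$ be a local field, with Haar measure $dx$ and normalised absolute value $|\cdot|$. The affine group $G=\F\rtimes\F^\times$ consists of the maps $g=(p,q):x\mapsto px+q$, and we give it the right Haar measure $d\lambda=|p|^{-1}dp\,dq$. It acts on the projective line $Y=\F\cup\{\infty\}$, fixing $\infty$.

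We build $H$ from two open subgroupoids. The first is the pair groupoid $\F\times\F$, in which $(x,x')$ has range $x$ and source $x'$. The second is the transformation groupoid for the scaling action of $\F^\times$ on $Y\setminus\{0\}$, in which $[\alpha,x]$ has range $\alpha x$ and source $x$. We glue them by identifying $[\alpha,x]$ with $(\alpha x,x)$ for $x\in\F^\times$. Two arrows which do not lie in a common piece are separated by $r$ or $s$, so $H$ is Hausdorff. It has two orbits, $\F$ and $\{\infty\}$, and its only nontrivial isotropy group is $H_\infty\cong\F^\times$. For $\F=\mathbb R$ or $\mathbb C$ it is a Lie groupoid, of a kind familiar from the $b$-calculus and from Poisson geometry \cite{Mon,GL}.

Choose a continuous function $w:\F\to(0,\infty)$ such that $\tilde w(x):=|x|w(x)$ tends to $1$ as $x\to\infty$, and set $\tilde w(\infty)=1$. For $x'\in\F$, let $\mu_{x'}$ be the measure $w(x)\,dx$ on $\{(x,x'):x\in\F\}$, and let $\mu_\infty=|\alpha|^{-1}d\alpha$. On the second piece, $\mu_{x'}=\tilde w(\alpha x')|\alpha|^{-1}d\alpha$ for every $x'\in Y\setminus\{0\}$. So these measures vary continuously, and they form a right Haar system.

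\begin{prop}\label{prop-affine}
The formulas $g\cdot(x,x')=(gx,x')$ and $(p,q)\cdot[\alpha,\infty]=[p\alpha,\infty]$ define an actor from $G$ to $H$, with
\[
\delta(g,x)=w(gx)/w(x)\ \text{ for $x\in\F$, and }\ \delta((p,q),\infty)=|p|^{-1}.
\]
\end{prop}

\begin{proof}
The formulas give an action which commutes with right multiplication. Since $g\cdot h=(g\cdot r(h))h$, it suffices to check the continuity of $g\cdot x$ and $\delta(g,x)$ at $x=\infty$. Near $\infty$ we have
\[
(p,q)\cdot x=[p+q/x,x]\quad\text{and}\quad\delta(g,x)=|p+q/x|^{-1}\,\tilde w(gx)/\tilde w(x),
\]
and both are continuous. The Jacobian of $h\mapsto g\cdot h$ with respect to $\mu_y$ is $|p|\,\delta(g,r(h))$, and inversion in $G$ carries $d\lambda$ to $|p|^{-1}d\lambda$. These two changes of variable give \eqref{qi}.
\end{proof}

This actor does not come from an isomorphism. Indeed, $G$ has one orbit and $H$ has two, so they are not even equivalent. Nevertheless:

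\begin{theorem}\label{thm-affine}
For every local field $\F$, the actor of Proposition~\ref{prop-affine} induces an isomorphism of $C^*(G)=C^*_r(G)$ onto $C^*(H)=C^*_r(H)$.
\end{theorem}

A locally compact group is a \emph{SIN group} if its identity has a base of conjugation-invariant neighbourhoods. Discrete, compact and abelian groups are SIN groups, and the affine group is not. Our second theorem applies to arbitrary groupoids $G$ and $H$ as in \S\ref{sec-actors}.

\begin{theorem}\label{thm-main}
Suppose that the set of $u\in U$ for which $G^u_u$ is a SIN group is dense in $U$. If an actor from $G$ to $H$ induces an isomorphism of $C^*(G)$ onto $C^*(H)$, or of $C^*_r(G)$ onto $C^*_r(H)$, then it comes from an isomorphism of groupoids.
\end{theorem}

The hypothesis holds for \'etale groupoids, for topologically principal groupoids, for proper groupoids, for holonomy groupoids of foliations (when they are Hausdorff), and for all actions of abelian groups.

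\begin{remark}
The asymmetry in Theorem~\ref{thm-main} is necessary. The groupoid $H$ in Theorem~\ref{thm-affine} is topologically principal and has abelian isotropy, so the hypothesis cannot be moved from $G$ to $H$. On the other hand, the affine group is not unimodular, and we do not know whether ``SIN'' can be replaced by ``unimodular''.
\end{remark}

\section{Proofs of the main theorems}\label{sec-proofs}

We prove Theorem~\ref{thm-affine} in \S\ref{pf-affine}. Until then, we fix an actor which induces an isomorphism $\phi:\Cb(G)\to\Cb(H)$. For $u\in U$, we write
\[
\pi_u:=\Lambda_u\circ\phi^{-1},\qquad Y_u:=\rho^{-1}(u).
\]
The main step is to prove that $\pi_u(f)$ is a multiplication operator for $f\in C_0(Y)$, which we do in \S\ref{sin}. For this we need to identify the regular representations of $H$ (\S\ref{trans}), and to work with Borel functions supported over one orbit (\S\ref{borel}). We assemble the pieces in \S\ref{pf-main}.

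\subsection{The regular representations of $H$}\label{trans}

\begin{lemma}\label{lem-trans}
For every $y\in Y$, the map $k\mapsto k\cdot y$ takes $G_{\rho(y)}$ onto $H_y$.
\end{lemma}

\begin{proof}
We first show that the $G$-orbit of every $h_0\in H_y$ has positive measure. If $K\subset H_y$ is compact and $b\in C_c(H)$, then $\Lambda^H_y(b)1_K$ is a Hilbert--Schmidt operator. Hence $\Lambda^H_y(\phi(a))1_K$ is compact for every $a\in C_c(G)$.

Let $V$ be a relatively compact open neighbourhood of $u_0=\rho(r(h_0))$ in $G$. Let $\{W_n\}$ be a decreasing base of relatively compact open neighbourhoods of $h_0$ in $H_y$, and put $E_n=V\cdot W_n$. Each $E_n$ is a $\sigma$-compact neighbourhood of $h_0$, so $\mu_y(E_n)>0$. Choose $a\geq0$ in $C_c(G)$ with $a\geq1$ on $VV^{-1}$. If $h=g_1\cdot h_1$ with $g_1\in V$ and $h_1\in W_n$, then $g\cdot h\in E_n$ whenever $gg_1\in V$. So \eqref{act} gives
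\[
(a\cdot 1_{E_n})(h)\geq\epsilon\,\lambda_{\rho(r(h_1))}(V),
\]
where $\epsilon>0$ is a lower bound for $\delta^{1/2}$ on a fixed compact set. The function $u\mapsto\lambda_u(V)$ is lower semicontinuous and positive at $u_0$. Thus there exists $\epsilon'>0$ such that $\|a\cdot1_{E_n}\|_2\geq\epsilon'\|1_{E_n}\|_2$ for large $n$. The compact sets $\overline V\cdot\overline{W_n}$ decrease to $\overline V\cdot h_0$. If the orbit of $h_0$ were null, the unit vectors $1_{E_n}/\|1_{E_n}\|_2$ would tend weakly to $0$ and be supported in one compact set, contradicting the compactness of $\Lambda^H_y(\phi(a))1_K$.

Now let $S$ be the orbit of $y$. The projection $1_S$ commutes with every $\Lambda^H_y(\phi(a))$, and hence with every $\Lambda^H_y(b)$. If $S\neq H_y$, then both $S$ and its complement contain compact sets $K$ and $K'$ of positive measure. But then $(\Lambda^H_y(b)1_K\mid1_{K'})>0$ for any $b\geq0$ which is positive on $K'K^{-1}$. So $S=H_y$.
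\end{proof}

For $y\in Y_u$ we put $N_y=\{n\in G^u_u:n\cdot y=y\}$. This is a closed subgroup, and by Lemma~\ref{lem-trans} the map $k\mapsto k\cdot y$ induces a Borel isomorphism of $G_u/N_y$ onto $H_y$. We fix a left Haar measure on $N_y$, and for a function $\psi$ on $G_u$ we write $\psi^\flat(k\cdot y)=\int_{N_y}\psi(kn)\,dn$.

\begin{lemma}\label{lem-measure}
There is a constant $C_y>0$ such that
\begin{equation}\label{weil}
\int\psi^\flat\,d\mu_y=C_y\int\psi(k)\delta(k,y)\,d\lambda_u(k)\quad\text{for Borel $\psi\geq0$.}
\end{equation}
If $N_y$ is unimodular, then $\delta(n,y)=1$ for $n\in N_y$, and the formula $(W_y\xi)(k)=C_y^{1/2}\delta(k,y)^{1/2}\xi(k\cdot y)$ defines a unitary $W_y$ of $L^2(H_y)$ onto $L^2(G_u/N_y)$ such that
\begin{equation}\label{W}
\big(W_y\Lambda^H_y(f\phi(a))W_y^*\zeta\big)(k)=f(ky)\int a(kk'^{-1})\zeta(k')\,d\lambda_u(k')
\end{equation}
for $f\in C_b(Y)$ and $a\in C_c(G)$.
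\end{lemma}

\begin{proof}
Choose $\chi\geq0$ in $C_c(G_u)$ with integral $1$, and apply \eqref{qi} to
\[
F(g,k\cdot y)=\int_{N_y}\psi(kn)\chi(gkn)\,dn.
\]
The left-hand side is $\int\psi^\flat\,d\mu_y$. Since $\delta(g,ky)=\delta(gkn,y)/\delta(kn,y)$, the right-hand side is that of \eqref{weil}, with $C_y=\int(\chi/\delta(\cdot,y))^\flat\,d\mu_y$. This constant is finite, and it is nonzero because $\mu_y\neq0$.

Suppose $N_y$ is unimodular. Replacing $\psi$ by $\psi(\cdot\,n)$ does not change $\psi^\flat$, and it divides the right-hand side of \eqref{weil} by $\delta(n,y)$. So $\delta(n,y)=1$. Now \eqref{weil} says that $\mu_y$ has density $C_y\delta(\cdot,y)$ with respect to the quotient of $\lambda_u$, and hence $W_y$ is unitary. Substituting $k'=gk$ in \eqref{act} gives \eqref{W}.
\end{proof}

\subsection{Borel functions on an orbit}\label{borel}

Let $\B$ be the space of bounded Borel functions on $G\ltimes Y$ with relatively compact support. For $F\in\B$ and $b\in C_c(H)$, we define
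\[
(F\cdot b)(h)=\int F(g,r(h))\,b(g\cdot h)\,\delta(g,r(h))^{1/2}\,d\lambda_{\rho(r(h))}(g).
\]
For $f\in C_c(Y)$ and $a\in C_c(G)$, we put
\[
(f\otimes a)(g,y)=f(y)a(g^{-1})\quad\text{and}\quad(a\otimes f)(g,y)=a(g^{-1})f(gy),
\]
so that $(f\otimes a)\cdot b=f\phi(a)b$ and $(a\otimes f)\cdot b=\phi(a)fb$. We say that a linear map $\Pi:\B\to B(\HH)$ is \emph{$\sigma$-continuous} if $\Pi(F_n)\to\Pi(F)$ weakly whenever the $F_n$ are uniformly bounded, are supported in one compact set, and converge pointwise to $F$.

\begin{lemma}\label{lem-unique}
Let $\pi$ be a nondegenerate representation of $\Cb(H)$. There is at most one $\sigma$-continuous map $\Pi$ which satisfies at least one of the two identities
\[
\Pi(f\otimes a)=\pi(f\phi(a)),\qquad\Pi(a\otimes f)=\pi(\phi(a)f).
\]
For such a map, $\Pi(F)=0$ whenever $F\cdot b=0$ for all $b\in C_c(H)$.
\end{lemma}

\begin{proof}
For vectors $\zeta$ and $\zeta'$, the functional $b\mapsto(\pi(b)\zeta\mid\zeta')$ on $C_c(H)$ is dominated by a multiple of the $I$-norm, and so is given by a Radon measure $\omega$. For fixed $b$, the equation
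\[
(\Pi(F)\pi(b)\zeta\mid\zeta')=\int F\cdot b\,d\omega
\]
holds for all $F$ of the form $f\otimes a$, or for all $F$ of the form $a\otimes f$. Both sides are $\sigma$-continuous in $F$. By the Stone--Weierstrass theorem the equation holds on $C_c(G\ltimes Y)$, and by the monotone class theorem it holds on $\B$. Since the vectors $\pi(b)\zeta$ span a dense subspace, both assertions follow.
\end{proof}

We now fix $u\in U$, and write $\Gamma=G^u_u$ and $O=r(G_u)$. Since $G_u$ is $\sigma$-compact, $O$ is a Borel set and $r:G_u\to O$ has a Borel section $t$. The map $(v,\gamma)\mapsto t(v)\gamma$ is a Borel isomorphism of $O\times\Gamma$ onto $G_u$. Because $\lambda_u$ is right-invariant, it corresponds to the product of a measure $m$ on $O$ and a right Haar measure $d\gamma$. We call a function $\alpha$ on $O$ \emph{small} if it is bounded and Borel, and $t$ maps $\{v:\alpha(v)\neq0\}$ into a compact set. The small functions are dense in $L^2(O,m)$.

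The next lemma provides functions to which we can apply the last part of Lemma~\ref{lem-unique}.

\begin{lemma}\label{lem-null}
Suppose that $\alpha$ is small, that $\psi$ is a bounded Borel function on $G_u$ with relatively compact support, and that $E\subset Y_u$ is compact. Let $n:E\to\Gamma$ be a Borel map with relatively compact range such that $n(y)\in N_y$ for all $y$. Define $F\in\B$ by
\[
F(k\,t(v)^{-1},t(v)y)=\alpha(v)\big(\psi(k)-\delta(n(y),y)^{1/2}\psi(k\,n(y))\big)
\]
for $v\in O$, $k\in G_u$ and $y\in E$, and $F=0$ elsewhere. Then $F\cdot b=0$ for all $b\in C_c(H)$.
\end{lemma}

\begin{proof}
We need only consider $h$ with $r(h)=t(v)y$ for some $y\in E$. Put $h'=t(v)^{-1}\cdot h$ and $n=n(y)$. Then $r(h')=y$, so $n\cdot h'=h'$. Up to a constant factor, $(F\cdot b)(h)$ is
\[
\int\big(\psi(k)-\delta(n,y)^{1/2}\psi(kn)\big)\,b(k\cdot h')\,\delta(k,y)^{1/2}\,d\lambda_u(k),
\]
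and substituting $kn^{-1}$ for $k$ in the second term shows that this is zero.
\end{proof}

\subsection{Units with SIN isotropy}\label{sin}

We keep the notation $u$, $\Gamma$, $O$, $t$ and $m$. Our goal is the following.

\begin{prop}\label{prop-sin}
Suppose $\Gamma$ is a SIN group. Then there exists $y\in Y_u$ such that, for every $f\in C_0(Y)$, $\pi_u(f)$ is multiplication by the function $k\mapsto f(ky)$ on $L^2(G_u)$.
\end{prop}

We recall some facts about SIN groups. All closed subgroups of $\Gamma$ are SIN groups, and hence are unimodular. The group $\Gamma$ has an open normal subgroup of the form $\mathbb R^n\times K$ with $K$ compact \cite[Theorem~2.13]{GM}, so its amenable radical $R$ is open. We write $\ell$ for the left regular representation of $\Gamma$, and put $L(\Gamma)=\ell(\Gamma)''$ and $L(R)=\ell(R)''$. The characteristic functions of compact invariant neighbourhoods of the identity are tracial vectors, and together they separate $L(\Gamma)$. Thus $L(\Gamma)$ has a faithful normal tracial state $\tau$.

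We use Borel coordinates on the part of $G\ltimes Y$ which lies over $O$, writing
\[
F(v,v',\gamma,y):=F\big(t(v')\gamma^{-1}t(v)^{-1},\,t(v)y\big)
\]
for $v,v'\in O$, $\gamma\in\Gamma$ and $y\in Y_u$. If $(M,\sigma)$ is a nondegenerate covariant representation of $(C_0(Y_u),\Gamma)$ on $\HH$, we extend $M$ to bounded Borel functions, and define operators on $L^2(O,m;\HH)$ by
\begin{equation}\label{ind}
(\Pi_{M,\sigma}(F)\zeta)(v)=\int_O\int_\Gamma M\big(F(v,v',\gamma,\cdot)\big)\sigma(\gamma)\zeta(v')\,d\gamma\,dm(v').
\end{equation}
If $|F(g,y)|\leq a(g)$, then Schur's test gives $\|\Pi_{M,\sigma}(F)\|\leq\|a\|_I$, and $\Pi_{M,\sigma}$ is $\sigma$-continuous by dominated convergence. We have
\[
\Pi_{M,\sigma}(f\otimes a)=T_M(f)\Ind\sigma(a),
\]
where $\Ind\sigma(a)$ has kernel $\int a(t(v)\gamma t(v')^{-1})\sigma(\gamma)\,d\gamma$, and
\[
(T_M(f)\zeta)(v)=M(f^v)\zeta(v)\quad\text{with}\quad f^v(y):=f(t(v)y).
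\]
For each $v$, the map $f\mapsto f^v$ takes $C_0(Y)$ onto $C_0(Y_u)$. Since $C_0(Y)$ is separable, it follows that
\begin{equation}\label{comm}
1\otimes Q\text{ commutes with the range of }T_M\ \Longrightarrow\ Q\in M(C_0(Y_u))'.
\end{equation}

Two instances of this construction are already familiar. First, $\Lambda_u=\Ind\ell$. Second, for $y\in Y_u$, let $\sigma_y$ be the representation of $\Gamma$ by translation on $L^2(\Gamma/N_y)$, and let $M_y(f)$ be multiplication by $\gamma N_y\mapsto f(\gamma y)$. Then \eqref{W} says that
\begin{equation}\label{regH}
W_y\Lambda^H_y(f\phi(a))W_y^*=\Pi_{M_y,\sigma_y}(f\otimes a).
\end{equation}

\begin{lemma}\label{lem-M}
There is a nondegenerate homomorphism $M:C_0(Y_u)\to L(\Gamma)$ such that $(M,\ell)$ is covariant and $\pi_u(f)=T_M(f)$ for $f\in C_0(Y)$.
\end{lemma}

\begin{proof}
For $\psi\in C_0(U)$, the operator $\pi_u(\psi\circ\rho)=\Lambda_u(\psi)$ is multiplication by $\psi|_O$. These operators generate $L^\infty(O,m)$, so $\pi_u|_{C_0(Y)}$ is a direct integral over $O$, and for almost every $v$ the integrand is concentrated on $\rho^{-1}(v)$. Thus there is a measurable field of nondegenerate representations $M_v$ of $C_0(Y_u)$ on $L^2(\Gamma)$ such that $(\pi_u(f)\zeta)(v)=M_v(f^v)\zeta(v)$.

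Define $\sigma$-continuous maps $\Pi'$ and $\Pi''$ as in \eqref{ind}, using the kernels
\[
M_v\big(F(v,v',\gamma,\cdot)\big)\ell(\gamma)\quad\text{and}\quad\ell(\gamma)M_{v'}\big(F(v,v',\gamma,\gamma\,\cdot)\big).
\]
Then $\Pi'(f\otimes a)=\pi_u(f)\Lambda_u(a)$ and $\Pi''(a\otimes f)=\Lambda_u(a)\pi_u(f)$, so $\Pi'=\Pi''$ by Lemma~\ref{lem-unique}. We apply this to $F=\alpha(v)\alpha'(v')q(\gamma)f(y)$, where $\alpha$ and $\alpha'$ are small, $q\in C_c(\Gamma)$ and $f\in C_c(Y_u)$. By separability, for almost every $(v,v',\gamma)$ we have
\[
M_v(f)=\ell(\gamma)M_{v'}\big(f(\gamma\,\cdot)\big)\ell(\gamma)^*\quad\text{for all }f\in C_0(Y_u).
\]
The right-hand side is strongly continuous in $\gamma$, so for almost every $(v,v')$ this holds for all $\gamma$. Thus $M_v$ is almost everywhere equal to a single representation $M$, and $(M,\ell)$ is covariant. If $Q\in L(\Gamma)'$, then $1\otimes Q$ commutes with the range of $\Lambda_u$, and hence with $\pi_u(f)$. So \eqref{comm} shows that $M$ takes values in $L(\Gamma)$.
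\end{proof}

Let $\nu$ be the probability measure on $Y_u$ defined by $\tau\circ M$. It is $\Gamma$-invariant by covariance. The first part of the next proof is an adaptation of the argument used for discrete groups in \cite{AHO}.

\begin{lemma}\label{lem-rad}
The range of $M$ lies in $L(R)$, and $N_y\subset R$ for $\nu$-almost every $y$.
\end{lemma}

\begin{proof}
The algebra $A=M(C_0(Y_u))''$ is abelian and is normalised by $\ell(\Gamma)$. Let $\mathcal S$ be the set of states $\varphi$ on $B(L^2(\Gamma))$ which extend $\tau$ and satisfy $\varphi(zx)=\varphi(xz)$ for all $z\in A$ and $x\in B(L^2(\Gamma))$. Applying the Markov--Kakutani theorem to the unitary group of $A$ shows that $\mathcal S$ is nonempty. It is also convex, weak$^*$ compact and invariant under conjugation by $\ell(\Gamma)$.

Let $\partial$ be the Furstenberg boundary of the discrete group $\Gamma/R$. The action on $\partial$ is minimal and strongly proximal, and it is faithful because $\Gamma/R$ has trivial amenable radical \cite[Proposition~7]{Fur}. We use an orbit map to represent $C(\partial)$ covariantly by multiplication operators on $L^2(\Gamma)$, and observe that these commute with $L(R)$. The restrictions of the states in $\mathcal S$ form a nonempty closed convex invariant set of probability measures on $\partial$, and so this set contains every point mass.

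Let $\gamma\notin R$. Choose $\beta\in\partial$ with $\gamma\beta\neq\beta$, and $e\in C(\partial)$ such that $0\leq e\leq1$, $e(\beta)=1$, and $e$ is orthogonal to $e^\gamma:=\ell(\gamma)e\ell(\gamma)^*$. Take $\varphi\in\mathcal S$ with $\varphi(e)=1$. For $z\in A$ and $x\in\ell(\gamma)L(R)$, we have
\[
\tau(zx)=\varphi(zxe)=\varphi(xez)=\varphi(exez)=\varphi(ee^\gamma xz)=0.
\]
Thus $A$ is $\tau$-orthogonal to $\ell(\gamma)L(R)$ for every $\gamma\notin R$. Taking $z=1$ shows that the same is true of $L(R)$. So each $z\in A$ equals its $\tau$-preserving conditional expectation onto $L(R)$, and $A\subset L(R)$.

For the second assertion, fix $\gamma_0\notin R$. The set
\[
\{(n,y)\in\gamma_0R\times Y_u:n\in N_y\}
\]
is closed, hence $\sigma$-compact, and $\Gamma/R$ is countable. So it suffices to prove that $M(1_E)=0$ when $E\subset Y_u$ is the projection of a compact subset of this set. Choose a Borel section $y\mapsto(n(y),y)$ for this projection, a small function $\alpha$ which is not null, and $q\in C_c(R)$. We apply Lemma~\ref{lem-null} with $\psi(t(v')\gamma^{-1})=\alpha(v')q(\gamma)$. Since $\delta(n(y),y)=1$ by Lemma~\ref{lem-measure}, the resulting function is
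\[
F(v,v',\gamma,y)=\alpha(v)\alpha(v')1_E(y)\big(q(\gamma)-q(n(y)^{-1}\gamma)\big).
\]
Lemma~\ref{lem-unique} implies that $\Pi_{M,\ell}(F)=0$, or in other words that
\[
M(1_E)\ell(q)=\int_{\gamma_0R}M\big(1_E\,q(n(\cdot)^{-1}\gamma)\big)\ell(\gamma)\,d\gamma.
\]
The left-hand side belongs to $L(R)$, and so leaves $L^2(R)$ invariant. The right-hand side maps $L^2(R)$ into $L^2(\gamma_0R)$. So $M(1_E)\ell(q)$ vanishes on $L^2(R)$, on which $L(R)$ acts faithfully. Since $q$ was arbitrary, $M(1_E)=0$.
\end{proof}

Let $\kappa$ be the tensor product of the Koopman representation on $L^2(Y_u,\nu)$ and the translation representation on $\ell^2(\Gamma/R)$, and let $M_\nu(f)$ be multiplication by $f$ on the first factor. Then $(M_\nu,\kappa)$ is covariant.

\begin{lemma}\label{lem-temp}
For finite families $f_i\in C_c(Y)$ and $a_i\in C_c(G)$, we have
\[
\Big\|\sum_iT_{M_\nu}(f_i)\Ind\kappa(a_i)\Big\|\leq\Big\|\sum_if_i\phi(a_i)\Big\|.
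\]
\end{lemma}

\begin{proof}
For $x\in C_c(\Gamma\times Y_u)$, we put
\[
\|x\|_0=\sup_{y\in Y_u}\|(M_y\rtimes\sigma_y)(x)\|\quad\text{and}\quad\tilde x(y)=\int_Rx(\gamma,y)\,d\gamma.
\]
We claim that $\|(M_\nu\rtimes\kappa)(x)\|\leq\|x\|_0$. The vector $1\otimes1_{\{R\}}$ is cyclic for $M_\nu\rtimes\kappa$, and the associated state is $x\mapsto\nu(\tilde x)$. So it suffices to prove that $|\nu(\tilde x)|\leq\|x\|_0$.

Since $R$ is amenable, there are probability densities $p_j\in L^1(R)$ such that $\|p_j(\gamma^{-1}\cdot)-p_j\|_1\to0$ uniformly for $\gamma$ in compact subsets of $R$. Suppose $N_y\subset R$, and let $\xi_{j,y}$ be the square root of the density on $\Gamma/N_y$ obtained by integrating $p_j$ over cosets. This is a unit vector supported in $R/N_y$. Hence $\sigma_y(\gamma)\xi_{j,y}$ and $\xi_{j,y}$ have disjoint supports for $\gamma\notin R$, while
\[
\|\sigma_y(\gamma)\xi_{j,y}-\xi_{j,y}\|_2^2\leq\|p_j(\gamma^{-1}\cdot)-p_j\|_1\quad\text{for }\gamma\in R.
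\]
It follows that
\[
\big((M_y\rtimes\sigma_y)(x)\xi_{j,y}\mid\xi_{j,y}\big)-\int p_j(\gamma)\tilde x(\gamma y)\,d\gamma\to0
\]
uniformly in $y$. Thus there are constants $\epsilon_j\to0$ such that
\[
\Big|\int p_j(\gamma)\tilde x(\gamma y)\,d\gamma\Big|\leq\|x\|_0+\epsilon_j
\]
whenever $N_y\subset R$, which by Lemma~\ref{lem-rad} is for $\nu$-almost every $y$. Integrating against the invariant measure $\nu$ gives $|\nu(\tilde x)|\leq\|x\|_0$, and proves the claim.

Now let $F=\sum_if_i\otimes a_i$. If $\alpha_1,\dots,\alpha_d$ are orthonormal small functions, then the compression of $\Pi_{M,\sigma}(F)$ to $\operatorname{span}\{\alpha_j\}\otimes\HH$ is the matrix $((M\rtimes\sigma)(x_{jl}))$, where
\[
x_{jl}(\gamma,y)=\iint\overline{\alpha_j(v)}\,\alpha_l(v')F(v,v',\gamma,y)\,dm(v')\,dm(v).
\]
These functions belong to $C_c(\Gamma\times Y_u)$, and they do not depend on $(M,\sigma)$. The claim says that $M_\nu\rtimes\kappa$ is weakly contained in $\bigoplus_yM_y\rtimes\sigma_y$, so the same inequality holds for matrices. Hence
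\[
\|\Pi_{M_\nu,\kappa}(F)\|\leq\sup_y\|\Pi_{M_y,\sigma_y}(F)\|,
\]
and the result follows from \eqref{regH}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sin}]
Let $f\in C_c(Y)$, $a_0\in C_c(G)$ and $\epsilon>0$. Since $\phi$ is surjective, there exists $a\in C_c(G)$ with $\|f\phi(a_0)-\phi(a)\|<\epsilon$. For $e\in C_c(Y)$ with $0\leq e\leq1$, Lemma~\ref{lem-temp} gives
\[
\big\|T_{M_\nu}(e)\big(T_{M_\nu}(f)\Ind\kappa(a_0)-\Ind\kappa(a)\big)\big\|<\epsilon.
\]
Letting $e$ increase to $1$, we see that $T_{M_\nu}(f)\Ind\kappa(a_0)$ belongs to the norm closure of $\Ind\kappa(C_c(G))$.

Let $Q$ be the projection onto $\mathbb C1\otimes\ell^2(\Gamma/R)$. It commutes with $\kappa$, so $1\otimes Q$ commutes with $\Ind\kappa$, and hence with every $T_{M_\nu}(f)\Ind\kappa(a_0)$. Induced representations are nondegenerate, so $1\otimes Q$ commutes with $T_{M_\nu}(f)$. By \eqref{comm}, $Q$ commutes with $M_\nu$. Thus every $f\in C_0(Y_u)$ is $\nu$-almost everywhere constant, and $\nu$ is the point mass at some $y$, which is necessarily fixed by $\Gamma$. Since $\tau$ is faithful, $M(f)=f(y)1$ for all $f\in C_0(Y_u)$. Lemma~\ref{lem-M} now shows that $\pi_u(f)$ is multiplication by the function $t(v)\gamma\mapsto f(t(v)y)=f(t(v)\gamma y)$.
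\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{pf-main}

We begin by extending Proposition~\ref{prop-sin} to all units. Say that $y\in Y_u$ \emph{represents} $u$ if every $\pi_u(f)$ is multiplication by $k\mapsto f(ky)$. Since $\lambda_u$ has full support, at most one point represents $u$. Suppose that $u_n\to u$ and that $y_n$ represents $u_n$. For $f\in C_c(Y)$ and $\xi,\eta\in C_c(G)$, the function
\[
\Psi(y)=\int f(ky)\xi(k)\overline{\eta(k)}\,d\lambda_{\rho(y)}(k)
\]
belongs to $C_c(Y)$, and \eqref{cts} gives
\[
\Psi(y_n)\to(\pi_u(f)\xi|_{G_u}\mid\eta|_{G_u}).
\]
Because $\pi_u$ is nondegenerate, no subsequence of $\{y_n\}$ tends to infinity, and every cluster point represents $u$. So $\{y_n\}$ converges to a point which represents $u$. Our hypothesis and Proposition~\ref{prop-sin} therefore give a continuous section $\iota:U\to Y$ of $\rho$ such that $\iota(u)$ represents $u$ for every $u$.

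Right translation by $g$ intertwines $\pi_{r(g)}$ and $\pi_{s(g)}$, and this implies that $g\iota(s(g))=\iota(r(g))$. Hence
\[
c(g):=g\cdot\iota(s(g))
\]
defines a continuous homomorphism $c:G\to H$. By Lemma~\ref{lem-trans}, its range is the closed set $s^{-1}(\iota(U))$. We show that $c$ is injective, proper and surjective.

For injectivity, we fix $u$ and $n\in N_{\iota(u)}$, and prove that $n=u$. The formula
\[
(\Pi(F)\zeta)(k)=\int F(k'k^{-1},k\iota(u))\zeta(k')\,d\lambda_u(k')
\]
defines a $\sigma$-continuous map $\Pi:\B\to B(L^2(G_u))$ with $\Pi(f\otimes a)=\pi_u(f\phi(a))$. Let $F$ be the function of Lemma~\ref{lem-null} for $E=\{\iota(u)\}$, a small function $\alpha$ which is not null, and $\psi\in C_c(G_u)$. Write $\psi'=\psi-\delta(n,\iota(u))^{1/2}\psi(\cdot\,n)$. By Lemma~\ref{lem-unique}, for $\zeta\in C_c(G_u)$ we have
\[
0=(\Pi(F)\zeta)(t(v)\gamma)=\alpha(v)\int\psi'(k'\gamma^{-1})\zeta(k')\,d\lambda_u(k')
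\]
almost everywhere. The integral is continuous in $\gamma$, so it vanishes at $\gamma=u$, and hence $\psi'=0$. Since $\psi$ was arbitrary, $n=u$.

Next we compare the Haar systems. Put $C(u)=C_{\iota(u)}$, where the trivial group $N_{\iota(u)}$ has Haar measure of mass one. The right invariance of both Haar systems and \eqref{weil} give $C(r(k))=C(s(k))\delta(k,\iota(s(k)))$, and so
\begin{equation}\label{haar}
\int\psi\,d\mu_{\iota(u)}=\int\psi(c(k))\,C(r(k))\,d\lambda_u(k).
\end{equation}
By \eqref{W}, the unitary $W_{\iota(u)}$ intertwines $\Lambda^H_{\iota(u)}$ and $\pi_u$. Thus for $b\in C_c(H)$, $\pi_u(b)$ is the integral operator on $L^2(G_u)$ with kernel
\begin{equation}\label{ker}
C(u)\,\delta(k,\iota(u))^{1/2}\,b(c(kk'^{-1}))\,\delta(k',\iota(u))^{1/2}.
\end{equation}
Fix $u_0$, and choose $b\in C_c(H)$ and $\xi\in C_c(G)$ which are nonnegative, with $b(\iota(u_0))>0$ and $\xi(u_0)>0$. Then $(\pi_u(b)\xi|_{G_u}\mid\xi|_{G_u})$ is the product of $C(u)$ and a double integral which is continuous in $u$ and positive at $u_0$. By \eqref{cts}, $C$ is continuous.

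Suppose that $c$ is not proper, so that there is a sequence $g_n\to\infty$ in $G$ for which $c(g_n)$ converges. Then $u_n=s(g_n)$ and $v_n=r(g_n)$ converge, say to $u$ and $v$. Choose a compact neighbourhood $K$ of $v$ in $G$, and $\psi\geq0$ in $C_c(H)$ which equals $1$ on every $c(Kg_n)$. The function $\Psi=(\psi\circ c)(C\circ r)$ is continuous, and $u'\mapsto\int\Psi\,d\lambda_{u'}$ is finite and continuous by \eqref{haar}. Hence for each $\epsilon>0$ there is a compact set $K'\subset G$ such that $\int_{G\setminus K'}\Psi\,d\lambda_{u_n}<\epsilon$ for large $n$. But $Kg_n$ is eventually disjoint from $K'$, and
\[
\int_{Kg_n}\Psi\,d\lambda_{u_n}=\int_KC(r(k))\,d\lambda_{v_n}(k)
\]
is eventually bounded away from $0$. This contradiction shows that $c$ is proper, and so is a homeomorphism onto its range.

Finally, we define $\theta:C_c(H)\to C_c(G)$ by
\[
\theta(b)(g)=C(r(g))^{1/2}\,b(c(g))\,C(s(g))^{1/2}.
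\]
This map is surjective and continuous for the inductive limit topologies, and \eqref{ker} says that $\Lambda_u(\theta(b))=\pi_u(b)$ for all $u$. The regular representations separate $C_c(G)$, so $\theta$ is a $*$-homomorphism and $\theta(a\cdot b)=a*\theta(b)$. It extends to the reduced $C^*$-algebras because $\pi_u$ is equivalent to $\Lambda^H_{\iota(u)}$. It extends to the full ones by Renault's disintegration theorem \cite{Ren}, which implies that representations continuous in the inductive limit topology are bounded. In either case we have $\theta(\phi(a))\theta(b)=a\theta(b)$ for all $b$, so $\theta=\phi^{-1}$. In particular, no nonzero $b\in C_c(H)$ vanishes on the closed set $c(G)$. Thus $c$ is surjective, $\iota=\rho^{-1}$, and $g\cdot h=(g\cdot r(h))h=c(g)h$.

This completes the proof of Theorem~\ref{thm-main}.

\subsection{Proof of Theorem~\ref{thm-affine}}\label{pf-affine}

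We return to the groupoids of \S\ref{sec-affine}. For $a\in C_c(G)$ we write $\check a(g)=a(g^{-1})$, and define $\phi(a)$ on $H$ by
\begin{align*}
\phi(a)(x,x')&=\big(w(x)w(x')\big)^{-1/2}\int\check a(p,x'-px)\,\frac{dp}{|p|},\\
\phi(a)[\alpha,\infty]&=|\alpha|^{1/2}\int\check a(1/\alpha,q)\,dq.
\end{align*}
The first formula is continuous on $\F\times\F$. For $x'\in\F^\times$ and $x=\alpha x'$, the substitution $q=x'-px$ turns it into
\[
\phi(a)[\alpha,x']=\frac{|\alpha|^{1/2}}{(\tilde w(\alpha x')\tilde w(x'))^{1/2}}\int\check a\Big(\frac{1-q/x'}{\alpha},\,q\Big)\frac{dq}{|1-q/x'|}.
\]
This is continuous on the second piece of $H$, and agrees with the second formula at $x'=\infty$. The support of $\phi(a)$ lies in the compact set $\{(g\cdot y)^{-1}:g\in\supp\check a,\ y\in Y\}$. So $\phi(a)\in C_c(H)$. Substituting $x'=px+q$ in \eqref{act} on the fibres over $\F$, and integrating out $q$ on the fibre over $\infty$, shows that $\phi(a)*b=a\cdot b$.

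The open invariant set $\F$ gives an exact sequence
\[
0\to C^*(\F\times\F)\to C^*(H)\to C^*(\F^\times)\to0
\]
(see \cite[Chapter~5]{W}). The representation $\Lambda^H_0$ maps the ideal isomorphically onto the compact operators \cite[Theorem~3.1]{MRW}, and $\Lambda^H_\infty$ is the quotient map followed by the regular representation of the abelian group $\F^\times$. So $\Lambda^H_0\oplus\Lambda^H_\infty$ is faithful, and $C^*(H)=C^*_r(H)$. We also have $C^*(G)=C^*_r(G)$, because $G$ is solvable.

With our conventions, a unitary representation $V$ of $G$ has integrated form $a\mapsto\int a(g)|p|^{-1/2}V_g\,d\lambda(g)$. From \eqref{act} we see that $\Lambda^H_\infty\circ\phi$ is the integrated form of the regular representation of the quotient group $\F^\times$. Similarly, multiplication by $w^{1/2}$ carries $\Lambda^H_0\circ\phi$ into the integrated form of the representation
\[
(V_g\xi)(x)=|p|^{-1/2}\xi(g^{-1}x)
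\]
on $L^2(\F)$. Thus $\phi$ extends to a homomorphism $C^*(G)\to C^*(H)$, and its composition with the quotient map is the canonical surjection $C^*(G)\to C^*(\F^\times)$.

It remains to see that $\phi$ maps the kernel $I$ of this surjection isomorphically onto $C^*(\F\times\F)$. The Fourier transform identifies $C^*(G)$ with $C_0(\widehat\F)\rtimes\F^\times$ and $I$ with $C_0(\widehat\F\setminus\{0\})\rtimes\F^\times$. It carries $V$ into the natural covariant representation on $L^2(\widehat\F)$. Since $\F^\times$ acts simply transitively on $\widehat\F\setminus\{0\}$, the Stone--von Neumann theorem says that $V$ maps $I$ isomorphically onto $\K(L^2(\F))$. So $\phi$ is an isomorphism on both the ideals and the quotients, and hence is an isomorphism.

\section{A converse to the equivalence theorem}\label{sec-equiv}

Muhly, Renault and Williams proved that a $(G,H)$-equivalence $X$ gives a $C^*(G)$\,--\,$C^*(H)$ imprimitivity bimodule \cite[Theorem~2.8]{MRW}, and the reduced version was proved by Sims and Williams \cite{SW}. Much weaker data suffice to produce a right-Hilbert bimodule, and we now ask when such a bimodule can be invertible.

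By a \emph{correspondence} from $G$ to $H$ we mean a topological correspondence in the sense of \cite{Hol} whose right action is free. Thus $X$ is a second countable locally compact Hausdorff space, with a left action of $G$ and a commuting free and proper right action of $H$, and the anchor map $s:X\to Y$ is an open surjection. There is a continuous $H$-invariant family of measures $\beta_y$ with supports $X_y=s^{-1}(y)$. These satisfy \eqref{qi}, with $(X_y,\beta_y)$ in place of $(H_y,\mu_y)$, for a continuous $H$-invariant cocycle $\delta$ on $G\ltimes X$. We complete $C_c(X)$ in the inner product
\[
\langle\xi,\eta\rangle(h)=\int\overline{\xi(x)}\,\eta(xh)\,d\beta_{r(h)}(x)
\]
to get a full Hilbert $\Cb(H)$-module $\Cb(X)$, and $C_c(G)$ acts on the left of $C_c(X)$ by the analogue of \eqref{act}.

\begin{cor}\label{cor-equiv}
Suppose that $G$ has SIN isotropy at a dense set of units, and that $X$ is a correspondence from $G$ to $H$. If the left action makes $\Cb(X)$ into a $\Cb(G)$\,--\,$\Cb(H)$ imprimitivity bimodule, then $X$ is a $(G,H)$-equivalence.
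\end{cor}

\begin{proof}
Every right-Hilbert bimodule factors as a nondegenerate homomorphism followed by an imprimitivity bimodule (see \cite[Proposition~2.27]{EKQR} and \cite[Corollary~2.3]{HKRW}). We realise this factorisation at the level of groupoids, and apply Theorem~\ref{thm-main} to the first factor.

Let $L$ be the imprimitivity groupoid of $X$, which is the quotient of $\{(x,x'):s(x)=s(x')\}$ by the diagonal action of $H$. Its unit space is $X/H$, and $X$ is an $(L,H)$-equivalence. The homeomorphisms $x'\mapsto[x',x]$ of $X_{s(x)}$ onto $L_{xH}$ carry the measures $\beta_y$ to a right Haar system on $L$ \cite[Proposition~5.2]{KMRW}. By \cite{MRW,SW}, the formula
\[
(b\cdot\xi)(x)=\int b([x,x'])\,\xi(x')\,d\beta_{s(x)}(x')
\]
identifies $\Cb(L)$ with $\K(\Cb(X))$.

The groupoid $G$ acts on $L$ by $g\cdot[x,x']=[gx,x']$. This is an actor, because \eqref{qi} for $L$ is exactly the condition we imposed on the measures $\beta_y$. Fubini's theorem gives $a\cdot(b\cdot\xi)=(a\cdot b)\cdot\xi$ for $a\in C_c(G)$ and $b\in C_c(L)$. Our hypothesis is that the left action extends to an isomorphism of $\Cb(G)$ onto $\K(\Cb(X))$, and this now says that the actor induces an isomorphism of $\Cb(G)$ onto $\Cb(L)$. By Theorem~\ref{thm-main}, there is an isomorphism $c:G\to L$ such that $[gx,x']=c(g)[x,x']$. Thus $gx=c(g)x$, and $X$ is a $(G,H)$-equivalence.
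\end{proof}

\begin{remark}
Some hypothesis on $G$ is needed here too. For the affine actor, $X=H$ is a correspondence from $G$ to $H$, and Theorem~\ref{thm-affine} says that $C^*(X)$ is an imprimitivity bimodule. Yet there is no equivalence between $G$ and $H$.
\end{remark}

\end{document}
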